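\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Perfect sampling for parabolic SPDE]{Perfect sampling and a bias-free central limit theorem for parabolic SPDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a discretization of a semilinear parabolic stochastic partial differential equation whose invariant measure is exactly that of the equation. One step is an exponential integrator step of random length, in which the drift is evaluated at a single random point of space. The drift is bounded and measurable, and needs neither a contraction property nor a gradient structure. The scheme regenerates, and so returns perfect samples of the infinite dimensional invariant measure after a geometric number of steps. Its time-averaging estimator satisfies a central limit theorem centered at the true ergodic limit, with an error of order $(\text{work})^{-1/2}$. For the heat equation on an interval with noise covariance $(-\Delta)^{\kappa}$, $\kappa<\frac12$, we prove that perfect sampling from finitely many values of a bounded drift is possible if and only if $\kappa>-\frac12$. This range includes space-time white noise. For systems of Allen--Cahn type, the scheme reaches accuracy $\delta$ in total variation at a cost polylogarithmic in $1/\delta$.
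\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with computing ergodic limits of the parabolic stochastic partial differential equation (SPDE)
\begin{align}\label{spde}
\dd X(t)=AX(t)\dd t+F(X(t))\dd t+\dd W(t),\quad X(0)=X_0\in H.
\end{align}
In the main example, $H$ is the space of square integrable $\R^d$-valued functions on $(0,1)$, $A$ is the Dirichlet Laplacian, $F$ is a Nemytskii operator, and $W$ is a Wiener process with covariance $Q=(-A)^\kappa$. Under a dissipation condition, \eqref{spde} has a unique invariant measure $\pi$. The time average of an observable $h$ then converges to the ergodic limit $\pi(h)$ and satisfies a central limit theorem (CLT); see \cite{KW12}.

In computations the time average is taken along a discretization with step size $\tau$ and $N$ spatial modes. This adds a bias to the statistical error, because the invariant measure of the discretization is not $\pi$. The bias has been studied extensively; see \cite{B14,BK17,BV16,CHS21} and, for recent results, \cite{CLW26,QW26}. In all these works it decays like a power of the mesh sizes.

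The fluctuation of the estimator was identified by Chen, Dang, Hong and Zhou \cite{CDHZ}. For a contractive Lipschitz drift and $h\in\mathcal C_b^4$, they proved a CLT for the Galerkin exponential integrator, with the variance of the exact solution; see also \cite{CDHS}. To keep the bias below the fluctuation $\varepsilon=\tau^{\beta/2}$, where $\beta$ measures the regularity of the noise, they take $\tau^{-1-\beta}$ steps and $N\approx\tau^{-\alpha}$ with $\alpha\in(\frac14,\frac12)$. This requires at least $\varepsilon^{-2-5/(2\beta)}$ operations, which is more than $\varepsilon^{-7}$ for space-time white noise. Independent samples from $\pi$ would require only $\varepsilon^{-2}$ draws. This gap leads to the following questions.
\begin{itemize}
\item[(i)] Is there a discretization whose invariant measure is $\pi$ itself? Can $\pi$ be sampled exactly by a finite computation?
\item[(ii)] Does a CLT hold with no coupling condition on the parameters, and with an error of order $(\text{work})^{-1/2}$?
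\item[(iii)] For which noises is this possible?
\end{itemize}

In finite dimensions, exact simulation on a bounded time interval is well developed. Beskos and Roberts \cite{BR05} treated gradient drifts by rejection sampling; see also \cite{CCRZ26}. Blanchet and Zhang \cite{BZ20} removed the gradient condition with an algorithm of infinite expected running time, and Blanchet, Jin and Liu \cite{BJL26} recently obtained finite expected work. For SPDEs on a bounded time interval, the multi-index method of \cite{HHP25} attains the cost $\varepsilon^{-2}$ up to logarithms when the noise is regular enough. For a scalar equation with white noise, $\pi$ has an explicit density with respect to a Brownian bridge, and the method of \cite{BR05} applies. No such formula is available for general systems or for colored noise, and to our knowledge no perfect sampler was known there.

We answer the three questions for bounded measurable drifts.
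\begin{itemize}
\item Theorem \ref{main} gives an explicit Markov chain, with one pointwise evaluation of the drift per step, whose invariant measure is exactly $\pi$. The chain returns a perfect sample after a geometric number of steps, and its time averages satisfy the CLT for every $h\in L^2(\pi)$. A variant reproduces the law of the solution at grid times. It gives the CLT with the continuous variance whenever the step size tends to zero and the averaging time tends to infinity.
\item Theorem \ref{work} shows that the chain can be run with no spatial truncation, and that the error of the estimator is of order $(\text{work})^{-1/2}$.
\item Theorem \ref{sharp} shows that the condition on the noise, which is $\kappa>-\frac12$ in the main example, is necessary for any algorithm.
\item Theorem \ref{poly} treats drifts of polynomial growth. There we do not obtain exactness, but the cost of accuracy $\delta$ in total variation is a power of $\log(1/\delta)$.
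\end{itemize}

The starting point of the proof is the Duhamel expansion around the linear equation, sampled at random times. This is the basis of the unbiased estimators of \cite{AK17,BKH15,HTT17}. These carry signed weights and therefore do not produce samples. The main new idea is to withhold a small part of the noise from the linear equation and to return it at the random times, at the point where the drift is evaluated. The returned noise completes the square in the signed weight, and the expansion becomes a mixture of probability kernels. This works in infinite dimensions at a finite rate of random times. The rate is also integrable at infinity, which makes the expansion converge on the whole time axis.

Several other ingredients have precedents. Nonnegative kernels built from Levi functions occur in random walk methods for boundary value problems \cite{ENS89}. Letting the drift choose the sign of a symmetric increment is the idea of the Barker proposal \cite{LZ22}. The passage from regeneration to a perfect sample is that of \cite{MG98}, and the randomized truncation of the observable is that of \cite{RG15}.

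The paper is organized as follows. Section \ref{sec2} contains the assumptions, the discretization and the renewal equation behind it. Section \ref{sec3} states the main results and reduces the first two of them to four propositions. The properties of the discretization are proved in Section \ref{sec4}, and the remaining results in Section \ref{sec5}. The appendix describes the implementation.

\section{Preliminaries}\label{sec2}
This section introduces the equation and the discretization. The letters $C$ and $c$ denote positive constants that may change from line to line. We write $\|\mu-\mu'\|_{\TV}=\sup_B|\mu(B)-\mu'(B)|$, and $\overset{d}{\longrightarrow}$ for convergence in distribution. Kernels act on measures from the right.

\subsection{Settings}
\begin{assumption}\label{A1}
Let $(\cO,\nu)$ be a Polish probability space. Let $\{e_k\}$ be a finite or infinite orthonormal system in $L^2(\nu)$ with $e_k(r)^2\le\chi$ for all $k$ and $r$, and let $H$ be its closed span. Assume that $Ae_k=-\lambda_ke_k$ and $Qe_k=q_ke_k$, where
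\[
0<\lambda_1\le\lambda_2\le\cdots,\qquad q_k>0,\qquad \sum_kq_k/\lambda_k<\infty .
\]
The noise is $W=\sum_k\sqrt{q_k}\beta_ke_k$, with independent Brownian motions $\beta_k$.
\end{assumption}

Put $S(t)=e^{tA}$, and let $P^N$ be the projection onto $\mathrm{span}\{e_1,\dots,e_N\}$. The stochastic convolution $Z(t)=\int_0^tS(t-u)\dd W(u)$ has a covariance $Q_t$ with eigenvalues $Q_{t,k}=q_k(1-e^{-2\lambda_kt})/(2\lambda_k)$. We also use this notation for $t=\infty$.

\begin{assumption}\label{A2}
There are $M>0$ and a Borel function $\mathsf f:H\times\cO\to[-M,M]$ such that $F(x)$ is the orthogonal projection of $\mathsf f(x,\cdot)$ onto $H$. For every initial law, \eqref{spde} has a mild solution on some filtered probability space.
\end{assumption}

Existence is automatic if $F$ is Lipschitz, and also, by Girsanov's theorem, if $\inf_kq_k>0$; see \cite{DZ14}. Uniqueness in law will follow from our results. In all cases
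\begin{align}\label{mild}
X(t)=S(t)X_0+\int_0^tS(t-u)F(X(u))\dd u+Z(t),\qquad \|F(x)\|\le M .
\end{align}

\begin{assumption}\label{A3}
With $\theta(s):=\big(\sum_ke^{-2\lambda_ks}/Q_{\infty,k}\big)^{1/2}$, we have $\Theta:=\int_0^\infty\theta(s)\dd s<\infty$.
\end{assumption}

\begin{example}\label{ex}
Let $\cO=(0,1)\times\{1,\dots,d\}$ with the uniform probability measure, so that $H=L^2((0,1);\R^d)$ with a normalized inner product. Let $A$ be the Dirichlet Laplacian and let $\{e_k\}$ be the sine basis, so that $\chi=2d$ and $\lambda_k\asymp k^2$. Let $Q=(-A)^\kappa$ with $\kappa<\frac12$. For a Borel function $f:(0,1)\times\R^d\to[-M,M]^d$, put
\[
\mathsf f(x,(y,i))=f_i(y,x(y)).
\]
Here $x(y)$ is the sum of the Fourier series of $x$ at $y$, and is zero if the series diverges. For $\kappa\ge-\frac12$ we have $\theta(s)\asymp s^{\gamma-1}$ as $s\to0$, where $\gamma:=\frac14+\frac\kappa2$. Assumption \ref{A3} holds exactly when $\kappa>-\frac12$. Space-time white noise is the case $\kappa=0$.
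\end{example}

The assumptions also cover every spectral Galerkin truncation of such an equation. Another example is $A=-(1-\Delta)^\alpha$ on the torus $\mathbb T^D$ with $Q=\mathrm{Id}$. There Assumption \ref{A3} reads $D<2\alpha$, which is the condition for the solution to be function-valued.

\subsection{The discretization}
Define
\[
\vartheta_0(s):=\Big(\sum_ke^{-2\lambda_ks}/Q_{s,k}\Big)^{1/2}.
\]
We call a continuous function $\vartheta\ge\vartheta_0$ on $(0,\infty)$ \emph{admissible} if it is integrable and $\vartheta(s)\le Ce^{-cs}$ for $s\ge1$. Fix such a function and put
\begin{align}\label{const}
I:=\int_0^\infty\vartheta(s)\dd s,\qquad \Lambda:=M^2I^2+\frac\chi2,\qquad a:=\frac{\chi}{2\Lambda},\qquad b:=\frac{\sqrt{2\chi}\,I}{\Lambda}.
\end{align}
The withheld noise intensity and the reduced covariance are
\begin{align}\label{Sigma}
\eta(s):=\frac1{2I\vartheta(s)},\qquad \Sigma_se_k:=\Sigma_{s,k}e_k,\qquad \Sigma_{s,k}:=\int_0^s(q_k-\eta(u))e^{-2\lambda_ku}\dd u .
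\end{align}
Finally, the heat kernel and its normalized version are
\[
G_s(r,r'):=\sum_ke^{-\lambda_ks}e_k(r)e_k(r'),\qquad \psi_s^r:=\frac{G_s(r,\cdot)}{\sqrt{2\chi}\,\vartheta(s)} .
\]
The following lemma is proved in Section \ref{sec4}.

\begin{lemma}\label{gauss}
Let Assumptions \ref{A1} and \ref{A3} hold.
\begin{itemize}
\item[(i)] The function $\vartheta_0$ is admissible, and $\int_0^\infty\vartheta_0(s)\dd s\le(2+\sqrt2)\Theta$. In Example \ref{ex}, the function
\begin{align}\label{explicit}
\vartheta(s)=I\,\frac{\dd}{\dd s}\big(1-e^{-\lambda_1s}\big)^\gamma
\end{align}
is admissible for all sufficiently large $I$.
\item[(ii)] For $0<s\le\infty$ we have $\frac12Q_{s,k}\le\Sigma_{s,k}\le Q_{s,k}$ and $|\Sigma_{\infty,k}-\Sigma_{s,k}|\le Q_{\infty,k}e^{-\lambda_ks}$.
\item[(iii)] For $0<s<\infty$ and $r\in\cO$ we have $\psi_s^r\in H$ and $\|\Sigma_s^{-1/2}\psi_s^r\|\le1$.
\end{itemize}
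\end{lemma}

Write $\Gamma_s(x,\cdot):=\cN(S(s)x,\Sigma_s)$ and $\Gamma_\infty:=\cN(0,\Sigma_\infty)$. Let $\varphi$ be the standard normal density. For $|u|\le M$ put
\begin{align}\label{rho}
\rho_u(v):=\big(1-a+av^2+buv\big)\varphi(v),\qquad v\in\R .
\end{align}
By \eqref{const}, $(bM)^2=4a(1-a)$. Hence the bracket in \eqref{rho} is at least $(\sqrt{1-a}-\sqrt a|v|)^2$, and $\rho_u$ is a probability density. To draw $V$ from $\rho_u$, let $|V|$ be the length of a standard Gaussian vector, of dimension $1$ with probability $1-a$ and of dimension $3$ otherwise. Then give $V$ a positive sign with probability $\frac12+\frac{bu|V|}{2(1-a+aV^2)}$.

\medskip\noindent\textbf{One step.} Given $x\in H$ and $s\in(0,\infty)$, proceed as follows.
\begin{enumerate}
\item Draw $r$ from $\nu$, and then draw $V$ from $\rho_u$ with $u=\mathsf f(x,r)$.
\item Given $r$, and independently of $V$, draw a centered Gaussian pair $(\zeta,U)\in H\times\R$ with $\zeta\sim\cN(0,\Sigma_s)$, $U\sim\cN(0,1)$ and $\E[U\zeta]=\psi_s^r$.
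\item Return
\begin{align}\label{step}
S(s)x+\zeta+(V-U)\psi_s^r .
\end{align}
\end{enumerate}
The pair exists by Lemma \ref{gauss} (iii). Indeed, with $\psi=\psi_s^r$ and an independent $\xi\sim\cN(0,1)$, one can take
\begin{align}\label{U}
U=\sum_k\frac{\langle\psi,e_k\rangle\langle\zeta,e_k\rangle}{\Sigma_{s,k}}+\big(1-\|\Sigma_s^{-1/2}\psi\|^2\big)^{1/2}\xi .
\end{align}
Denote the law of \eqref{step} by $K_s(x,\cdot)$, and put $K_\infty(x,\cdot):=\Gamma_\infty$.

The step sizes $s_1,s_2,\dots\in(0,\infty]$ are independent, with
\begin{align}\label{g}
\PP(s_j>t)=g(t):=\exp\Big(-\frac\Lambda I\int_0^t\vartheta(u)\dd u\Big),\qquad \PP(s_j=\infty)=p:=e^{-\Lambda}>0 .
\end{align}
We use them in two ways.

\medskip\noindent\textbf{The chain.} Let $Y_k$ be drawn from $K_{s_k}(Y_{k-1},\cdot)$. The transition kernel of this chain is
\[
K=p\,\Gamma_\infty+\bar K,\qquad \bar K:=\int_0^\infty K_s\,|g'(s)|\dd s .
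\]
Unless stated otherwise, $Y_0\sim\Gamma_\infty$. The infinite steps then cut the chain into independent, identically distributed \emph{cycles}, each of which starts with a draw from $\Gamma_\infty$.

\medskip\noindent\textbf{The scheme with horizon $T$.} Put $t_j=s_1+\dots+s_j$ and $n=n(T)=\max\{j\ge0:t_j\le T\}$. Draw a state from $\Gamma_{T-t_n}(x,\cdot)$, and apply steps of sizes $s_n,\dots,s_1$ in this order. The law of the result is
\begin{align}\label{PT}
P_T(x,\cdot):=\E\big[\Gamma_{T-t_n}K_{s_n}\cdots K_{s_1}(x,\cdot)\big].
\end{align}

\medskip
For a Galerkin truncation with $N$ modes, one step costs $O(N)$ operations by \eqref{U}. The same $\vartheta$, and thus the same $\Lambda$, serves for all $N$.

To count the work without truncation in Example \ref{ex}, we take \eqref{explicit} and use the real number model. One unit is charged for an arithmetic operation or elementary function, for a uniform or Gaussian draw, and for a value of $f$. One unit is also charged for a value of $\Sigma_{s,k}$, of $G_s(r,r')$, or of
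\[
\mathcal C_{s,u}(r,r'):=\sum_k\Sigma_{s,k}e^{-\lambda_ku}e_k(r)e_k(r').
\]
These are fixed special functions that do not depend on $f$, $M$ or $h$. For white noise, $G$ is given by Jacobi theta functions and $\mathcal C_{s,u}=\int_0^s(1-\eta(v))G_{2v+u}\dd v$. The next proposition is proved in the appendix.

\begin{prop}\label{cost}
In Example \ref{ex} with $\kappa>-\frac12$, let $Y_0\sim\cN(0,\Sigma_{s_0})$ with $0<s_0\le\infty$, and let $Y_1,\dots,Y_n$ be obtained by $n$ steps of given finite sizes. Fix a finite set of points of $\cO$ and an integer $N\ge0$. The values of $Y_0,\dots,Y_n$ at these points and their first $N$ Fourier coefficients can be generated, with exactly the right joint law, in at most $C(n+1)^2(n+1+N)$ operations.
\end{prop}

\subsection{Renewal equation}
The link between the equation and the discretization is the following identity, proved in Section \ref{sec4}.

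\begin{lemma}\label{renewal}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $X$ be a mild solution of \eqref{spde} with filtration $\{\mathcal F_t\}$. Fix $t'\ge0$ and $E\in\mathcal F_{t'}$, and put $\mu_t(B):=\PP(\{X(t'+t)\in B\}\cap E)$. Then for every $T>0$,
\begin{align}\label{ren}
\mu_T=g(T)\,\mu_0\Gamma_T+\int_0^T\mu_{T-s}K_s\,|g'(s)|\dd s .
\end{align}
\end{lemma}

\section{Main results and idea of their proofs}\label{sec3}
\subsection{Perfect sampling and central limit theorems}
We begin with the exactness of the discretization and its consequences.

\begin{thm}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold. Then \eqref{spde} has a unique invariant measure $\pi$, and the following statements hold.
\begin{itemize}
\item[(i)] The chain satisfies $\pi K=\pi$, and the last state of each cycle has law exactly $\pi$. The number of evaluations of $\mathsf f$ in a cycle is geometric with mean $e^\Lambda-1$. For $\vartheta=\vartheta_0$ this mean is at most $\exp(12M^2\Theta^2+\chi/2)$.
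\item[(ii)] For every $h\in L^2(\pi)$ and every initial state,
\[
\sqrt m\Big(\frac1m\sum_{k=0}^{m-1}h(Y_k)-\pi(h)\Big)\overset{d}{\longrightarrow}\cN(0,\sigma_K^2)\quad\text{as }m\to\infty,
\]
where $\sigma_K^2\le4e^\Lambda\,\mathrm{Var}_\pi(h)$.
\item[(iii)] Let $X_1,X_2,\dots$ be obtained from $X_0=x\in H$ by iterating the scheme with horizon $\tau$. Then $(X_k)_{k\ge0}$ has the law of $(X(k\tau))_{k\ge0}$. For every bounded Borel function $h$, with $\bar h:=h-\pi(h)$,
\[
\sqrt{m\tau}\Big(\frac1m\sum_{k=0}^{m-1}h(X_k)-\pi(h)\Big)\overset{d}{\longrightarrow}\cN(0,\sigma^2),\qquad \sigma^2=2\int_0^\infty\pi(\bar h\,P_t\bar h)\dd t,
\]
whenever $\tau\to0$ and $m\tau\to\infty$.
\end{itemize}
\end{thm}

The variance in (iii) is the one in the CLT for the continuous time average. Under the assumptions of \cite{CDHZ} it therefore equals the variance found there.

The next result measures the error against the computational work. We consider two classes of observables in Example \ref{ex}.
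\begin{itemize}
\item[(a)] $|\kappa|<\frac12$, and $h\in L^2(\pi)$ is a function of finitely many point values and Fourier coefficients, evaluated at unit cost. We put $\hat h_k:=h(Y_k)$.
\item[(b)] $-\frac12<\kappa<\frac14$, the function $h$ has bounded first and second Fr\'echet derivatives on $H$, and its evaluation on $P^NH$ costs at most $CN\log(2N)$. We put $\hat h_k:=\hat h(Y_k,J_k)$, where
\[
\hat h(x,j):=\frac{h(P^{2^j}x)-\mathbf 1_{\{j\ge1\}}h(P^{2^{j-1}}x)}{w_j}.
\]
The levels $J_k\in\{0,1,\dots\}$ are independent of each other and of the chain, with $\PP(J_k=j)=w_j\propto2^{-j(1+\delta_\kappa/2)}$. Here $\delta_\kappa:=-2\kappa$ for $\kappa<0$, and $\delta_\kappa:=1-4\kappa$ for $\kappa\ge0$.
\end{itemize}
Let $\mathcal W_m$ be the work spent on the cycles that contain $Y_0,\dots,Y_{m-1}$.

\begin{thm}\label{work}
In Example \ref{ex}, let Assumption \ref{A2} hold and let $h$ be of class {\rm(a)} or {\rm(b)}. Then there are finite constants $w>0$ and $\hat\sigma^2\ge0$ such that $\mathcal W_m/m\to w$ almost surely and
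\[
\sqrt{\mathcal W_m}\Big(\frac1m\sum_{k=0}^{m-1}\hat h_k-\pi(h)\Big)\overset{d}{\longrightarrow}\cN(0,w\hat\sigma^2)\quad\text{as }m\to\infty .
\]
Moreover, the value of $\hat h_k$ at the last state of a cycle is an unbiased estimator of $\pi(h)$ with finite variance and finite expected work. Hence the mean square error $\varepsilon^2$ is reached with expected work $O(\varepsilon^{-2})$.
\end{thm}

To state the converse, we call a \emph{sampler} any randomized procedure that knows $A$, $Q$ and $M$ and has access to $f$ only through point evaluations. Each evaluation point, the decision to stop, and the output are Borel functions of a random seed and of the values received so far. No limit is placed on the other computations.

\begin{thm}\label{sharp}
Consider Example \ref{ex} with $d=1$, and let $1\le N\le\infty$. Suppose that a sampler stops almost surely and returns the first $N$ Fourier coefficients of a sample from $\pi$, for every drift $f(y,u)=v(y)$ with a step function $|v|\le M$. Then the number $n$ of evaluations that it makes for $f=0$ satisfies
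\begin{align}\label{lower}
\E\,2^{-n}\le\exp\Big(-\frac M{14}\Big(\sum_{k\le N}\lambda_k^{-1-\kappa}\Big)^{1/2}\Big).
\end{align}
Consequently, a sampler that stops almost surely and returns an exact sample from $\pi$ for all drifts bounded by $M$ and Lipschitz in $u$ exists if and only if $\kappa>-\frac12$.
\end{thm}

The proof uses that no smoothness in $y$ is imposed. It does not exclude perfect sampling for $\kappa\le-\frac12$ within smaller classes of drifts.

Finally, we allow unbounded drifts. In Example \ref{ex}, replace the bounded drift by a locally Lipschitz function $f:\R^d\to\R^d$ such that, for some $\ell\ge1$, some $L<\lambda_1$ and all $u,z\in\R^d$,
\begin{align}\label{diss}
|f(u)|\le C(1+|u|^\ell),\qquad u\cdot f(u+z)\le L|u|^2+C(1+|z|^\ell)|u| .
\end{align}
This holds with $\ell=1$ for Lipschitz functions whose one-sided Lipschitz constant is below $\lambda_1$, as in \cite{CDHZ}. It holds with $\ell=3$ for $f(u)=\mathbf Bu-|u|^2u$ with an arbitrary matrix $\mathbf B$. Let $f_R$ be the composition of $f$ with the radial projection onto the ball of radius $R$.

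\begin{thm}\label{poly}
Let $0\le\kappa<\frac12$ and let \eqref{diss} hold. Then \eqref{spde} has a unique invariant measure $\pi$ on the space of continuous functions vanishing at the boundary. For every $\delta\in(0,\frac12)$ there are $T,R\le C\log^C(1/\delta)$ such that the scheme with horizon $T$, drift $f_R$ and $x=0$ returns a field whose law is within $\delta$ of $\pi$ in total variation. The expected work for $N\ge1$ Fourier coefficients and a fixed number of point values of this field is at most $CN\log^C(1/\delta)$.
\end{thm}

In particular, $m$ independent runs with $\delta=m^{-2}$ are within $1/m$ in total variation of $m$ independent samples from $\pi$. For observables of class (a), their average thus obeys the CLT centered at $\pi(h)$, with expected work $O(m\log^Cm)$.

\subsection{Idea of the proofs}
Apply the Duhamel formula around the linear equation, with a killing rate $\lambda(s)$ that is compensated in the remainder. The remainder is then a Gaussian kernel multiplied by $\lambda(s)+\langle F(x),\varrho\rangle$, where $\varrho$ is the gradient in $x$ of the logarithm of this kernel. Since $\varrho$ is Gaussian, no choice of $\lambda$ makes the weight nonnegative.

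If the noise of the linear equation is reduced by $\eta(s)$, the weight becomes
\[
\int_{\cO}\Big(\lambda(s)+\frac{\eta(s)}2\big(\varrho(r)^2-\E\varrho(r)^2\big)+\mathsf f(x,r)\varrho(r)\Big)\nu(\dd r).
\]
Here $\E\varrho(r)^2\le2\chi\vartheta(s)^2$. The integrand is therefore nonnegative at every $r$ as soon as
\[
\lambda(s)\ge\frac{M^2}{2\eta(s)}+\chi\eta(s)\vartheta(s)^2 .
\]
For the choice \eqref{Sigma}, the right-hand side is $\Lambda\vartheta(s)/I$, which is the rate in \eqref{g}. Its integrability at $s=0$ makes the number of steps finite, and its integrability at $s=\infty$ produces the regeneration. Since the square is completed separately at each $r$, one value of the drift per step suffices. This computation is only the motivation: Lemma \ref{renewal} is proved directly with characteristic functions.

Theorems \ref{main} and \ref{work} rest on the following four propositions, which are proved in Section \ref{sec5}.

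\begin{prop}\label{exact}
Let Assumptions \ref{A1}--\ref{A3} hold. Every mild solution of \eqref{spde} is a Markov process with the transition kernels \eqref{PT}. The probability measure
\begin{align}\label{pi}
\pi:=p\sum_{n\ge0}\Gamma_\infty\bar K^n
\end{align}
is its unique invariant measure and has finite moments of all orders. Moreover,
\begin{align}\label{mix}
\|P_T(x,\cdot)-\pi\|_{\TV}\le C(1+\|x\|)e^{-cT},\qquad x\in H,\ T>0 .
\end{align}
\end{prop}

\begin{prop}\label{doeblin}
Let a Markov chain have an invariant measure $\pi$ and a kernel $K=p\Gamma+\bar K$, where $p>0$, $\Gamma$ is a probability measure and $\bar K\ge0$. Then the CLT holds for every $h\in L^2(\pi)$ and every initial law, with a variance at most $4\,\mathrm{Var}_\pi(h)/p$.
\end{prop}

\begin{prop}\label{grid}
Let Assumptions \ref{A1}--\ref{A3} hold, let $X(0)=x$, and let $h$ be bounded and Borel. If $\tau\to0$ and $m\tau\to\infty$, then
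\[
\sqrt{\tau/m}\sum_{k=0}^{m-1}\bar h(X(k\tau))\overset{d}{\longrightarrow}\cN(0,\sigma^2).
\]
\end{prop}

\begin{prop}\label{trunc}
Under the conditions of Theorem \ref{work}, if $h$ is of class {\rm(b)}, then
\[
\int_H|h(x)-h(P^Nx)|^2\pi(\dd x)\le CN^{-1-\delta_\kappa}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{pi}, $\pi K=p\Gamma_\infty+\pi\bar K=\pi$. A cycle consists of a draw from $\Gamma_\infty$ and $n$ finite steps, and is ended by an infinite step. Its last state thus has the law $\sum_n\Gamma_\infty\bar K^np=\pi$. The number $n$ equals the number of evaluations of $\mathsf f$, and has the law $p(1-p)^n$, with mean $e^\Lambda-1$. For $\vartheta=\vartheta_0$, Lemma \ref{gauss} (i) gives $I^2\le12\Theta^2$. This proves (i). Statement (ii) follows from Proposition \ref{doeblin}, and (iii) from Propositions \ref{exact} and \ref{grid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{work}]
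We treat class (b); for class (a) the argument is the same without the levels. By Proposition \ref{trunc},
\[
\sum_jw_j\,\pi(\hat h(\cdot,j)^2)\le C\sum_j2^{-j(1+\delta_\kappa)}2^{j(1+\delta_\kappa/2)}<\infty,\qquad \sum_jw_j\,\pi(\hat h(\cdot,j))=\pi(h),
\]
where the second sum telescopes. The chain $(Y_k,J_k)$ satisfies the hypothesis of Proposition \ref{doeblin}, with invariant measure $\pi\otimes(w_j)$. Hence the averages of $\hat h_k$ obey the CLT centered at $\pi(h)$, with a finite variance $\hat\sigma^2$.

To generate a cycle, first draw its step sizes and its levels $J_0,\dots,J_n$. Then apply Proposition \ref{cost} with $N=\max_k2^{J_k}\le\sum_k2^{J_k}$. Including the evaluations of $h$, the expected work is at most
\[
C\,\E(n+1)^3\;\E\big[(1+J_0)2^{J_0}\big]<\infty .
\]
The cycles are independent and identically distributed, so the strong law of large numbers gives $\mathcal W_m/m\to w\in(0,\infty)$. Slutsky's theorem yields the stated CLT. The remaining assertions follow from Theorem \ref{main} (i) and the two displays above.
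\end{proof}

\section{Proofs of properties of the discretization}\label{sec4}
\begin{proof}[Proof of Lemma \ref{gauss}]
(i) We have $e^{-2\lambda_ks}/Q_{s,k}=\sum_{n\ge1}e^{-2n\lambda_ks}/Q_{\infty,k}$, and $\theta$ is decreasing. Hence
\[
\vartheta_0(s)^2=\sum_{n\ge1}\theta(ns)^2\le\sum_{j\ge0}2^j\theta(2^js)^2,\qquad\text{so}\qquad \vartheta_0(s)\le\sum_{j\ge0}2^{j/2}\theta(2^js).
\]
Integration gives $\int_0^\infty\vartheta_0\le\Theta\sum_j2^{-j/2}=(2+\sqrt2)\Theta$. Each term in the definition of $\vartheta_0^2$ is continuous and decreasing in $s$, so $\vartheta_0$ is finite and continuous. A termwise comparison gives $\vartheta_0(s)\le\vartheta_0(1)e^{-\lambda_1(s-1)}$ for $s\ge1$.

In Example \ref{ex}, the inequality $t/(e^t-1)\le e^{-t/2}$ gives, for $s\le1$,
\[
\vartheta_0(s)^2\le s^{-1}\sum_k\lambda_k^{-\kappa}e^{-\lambda_ks}\le Cs^{\kappa-3/2}=Cs^{2\gamma-2}.
\]
The function \eqref{explicit} is comparable to $Is^{\gamma-1}$ for $s\le1$ and to $Ie^{-\lambda_1s}$ for $s\ge1$. It therefore dominates $\vartheta_0$ when $I$ is large.

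(ii) Keeping one term of the sum gives $\vartheta(u)\ge e^{-\lambda_ku}Q_{u,k}^{-1/2}$. In particular $I\ge\lambda_k^{-1}Q_{\infty,k}^{-1/2}$, and so
\begin{align}\label{eta}
\eta(u)e^{-2\lambda_ku}\le\tfrac12Q_{\infty,k}^{1/2}Q_{u,k}^{1/2}\,\lambda_ke^{-\lambda_ku}.
\end{align}
Since $(1-e^{-\lambda_ks})^2\le1-e^{-2\lambda_ks}=Q_{s,k}/Q_{\infty,k}$, it follows that
\[
0\le Q_{s,k}-\Sigma_{s,k}\le\tfrac12Q_{\infty,k}^{1/2}Q_{s,k}^{1/2}(1-e^{-\lambda_ks})\le\tfrac12Q_{s,k}.
\]
Next,
\[
\Sigma_{\infty,k}-\Sigma_{s,k}=Q_{\infty,k}e^{-2\lambda_ks}-\int_s^\infty\eta(u)e^{-2\lambda_ku}\dd u .
\]
By \eqref{eta}, both terms on the right lie in $[0,Q_{\infty,k}e^{-\lambda_ks}]$, which proves the second estimate.

(iii) By (ii) and $e_k(r)^2\le\chi$,
\[
\sum_k\frac{e^{-2\lambda_ks}e_k(r)^2}{\Sigma_{s,k}}\le2\chi\vartheta_0(s)^2\le2\chi\vartheta(s)^2 .
\]
Since $\Sigma_s$ is bounded, this also shows that $\psi_s^r\in H$.
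\end{proof}

\begin{proof}[Proof of Lemma \ref{renewal}]
It suffices to compare the Fourier transforms of the two sides of \eqref{ren} at vectors $z$ in the span of finitely many $e_k$. For such $z$, put $z_s:=S(s)z$ and
\[
\Phi(s,x):=\int_He^{\ii\langle z,x'\rangle}\Gamma_s(x,\dd x')=\exp\Big(\ii\langle z_s,x\rangle-\frac12\langle\Sigma_sz,z\rangle\Big).
\]

\textit{Step 1: The Fourier transform of one step.} Fix $x$ and $s$, condition on $r$, and put
\[
\omega:=\langle z,\psi_s^r\rangle=\frac{z_s(r)}{\sqrt{2\chi}\,\vartheta(s)} .
\]
The Gaussian variable $\langle z,\zeta\rangle-U\omega$ has variance $\langle\Sigma_sz,z\rangle-\omega^2$ and is independent of $V$. By \eqref{rho},
\[
\E\, e^{\ii\omega V}=e^{-\omega^2/2}\big(1-a\omega^2+\ii b\,\mathsf f(x,r)\omega\big).
\]
The factors $e^{\pm\omega^2/2}$ cancel. Integrating over $r$, we get
\[
\int_He^{\ii\langle z,x'\rangle}K_s(x,\dd x')=\Phi(s,x)\Big(1-\frac{a\|z_s\|^2}{2\chi\vartheta(s)^2}+\frac{\ii b\langle F(x),z_s\rangle}{\sqrt{2\chi}\,\vartheta(s)}\Big).
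\]
Now $|g'(s)|=\Lambda\vartheta(s)g(s)/I$. By \eqref{const} and \eqref{Sigma}, we conclude that
\begin{align}\label{FT}
|g'(s)|\int_He^{\ii\langle z,x'\rangle}K_s(x,\dd x')=\Phi(s,x)\Big(|g'(s)|-\frac{\eta(s)}2g(s)\|z_s\|^2+\ii g(s)\langle F(x),z_s\rangle\Big).
\end{align}

\textit{Step 2: It\^o's formula.} After a shift of time we may take $t'=0$. Write $s=T-t$. By \eqref{mild}, the real process $\langle z_{T-t},X(t)\rangle$ has the differential
\[
\langle F(X(t)),z_s\rangle\dd t+\langle z_s,\dd W(t)\rangle .
\]
The functions $g(s)$ and $\langle\Sigma_sz,z\rangle$ are absolutely continuous on $[0,T]$, the latter by \eqref{eta}, and
\[
\frac{\dd}{\dd s}\langle\Sigma_sz,z\rangle=\langle Qz_s,z_s\rangle-\eta(s)\|z_s\|^2 .
\]
Apply It\^o's formula to $g(T-t)\Phi(T-t,X(t))$. The It\^o correction cancels the term containing $\langle Qz_s,z_s\rangle$. The remaining drift is the right-hand side of \eqref{FT} at $x=X(t)$. The stochastic integral has a bounded integrand and is a martingale. We multiply by $\mathbf 1_E$, take expectations, and use $g(0)\Phi(0,x)=e^{\ii\langle z,x\rangle}$ to obtain
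\[
\int e^{\ii\langle z,x\rangle}\mu_T(\dd x)=g(T)\int\Phi(T,x)\mu_0(\dd x)+\int_0^T|g'(s)|\int e^{\ii\langle z,x'\rangle}(\mu_{T-s}K_s)(\dd x')\dd s .
\]
This is the Fourier transform of \eqref{ren}.
\end{proof}

\section{Proofs of the results in Section \ref{sec3}}\label{sec5}
\subsection{Proof of Proposition \ref{exact}}
Iterating \eqref{ren} $j$ times gives, with $n=n(T)$,
\[
\mu_T=\E\big[\mathbf 1_{\{n<j\}}\mu_0\Gamma_{T-t_n}K_{s_n}\cdots K_{s_1}\big]+\E\big[\mathbf 1_{\{t_j\le T\}}\mu_{T-t_j}K_{s_j}\cdots K_{s_1}\big].
\]
The last measure has mass at most $(1-p)^j$. Letting $j\to\infty$ gives $\mu_T=\mu_0P_T$. Since $t'$ and $E\in\mathcal F_{t'}$ are arbitrary, this is the Markov property with kernel $P_T$.

Let $n_*$ be the number of finite step sizes before the first infinite one, and put $t_*:=t_{n_*}$. The $s_j$ are independent and identically distributed, so \eqref{pi} can be written as
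\[
\pi=\E[\Gamma_\infty K_{s_{n_*}}\cdots K_{s_1}].
\]
On the event $\{t_*\le T/2\}$ we have $n(T)=n_*$. There, this formula and \eqref{PT} apply the same kernels to $\Gamma_\infty$ and to $\Gamma_{T-t_*}(x,\cdot)$. Therefore
\begin{align}\label{couple}
\|P_T(x,\cdot)-\pi\|_{\TV}\le\PP(t_*>T/2)+\sup_{t\ge T/2}\|\Gamma_t(x,\cdot)-\Gamma_\infty\|_{\TV}.
\end{align}
Since $\vartheta$ decays exponentially and $\int_0^\infty|g'|=1-p$, we have $\int_0^\infty e^{cs}|g'(s)|\dd s<1$ for small $c>0$. Then
\[
\E e^{ct_*}=p\sum_{n\ge0}\Big(\int_0^\infty e^{cs}|g'(s)|\dd s\Big)^n<\infty,
\]
so the first term of \eqref{couple} decays exponentially.

For the second term, put $\alpha_k:=\Sigma_{t,k}/\Sigma_{\infty,k}$. By Lemma \ref{gauss} (ii), $|\alpha_k-1|\le2e^{-\lambda_kt}$, which is at most $\frac12$ for large $t$. The relative entropy of $\Gamma_t(x,\cdot)$ with respect to $\Gamma_\infty$ is then
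\[
\frac12\sum_k\Big(\alpha_k-1-\log\alpha_k+\frac{e^{-2\lambda_kt}\langle x,e_k\rangle^2}{\Sigma_{\infty,k}}\Big)\le2\sum_ke^{-2\lambda_kt}+\theta(t)^2\|x\|^2\le C\theta(t)^2(1+\|x\|^2),
\]
because $\sup_kQ_{\infty,k}<\infty$. Since $\theta(t)\le Ce^{-\lambda_1t}$ for $t\ge1$, Pinsker's inequality gives \eqref{mix}.

It follows that $\mu P_T\to\pi$ in total variation for every probability measure $\mu$. Hence $\pi$ is invariant and is the only invariant measure. Finally, for $X_0=0$, \eqref{mild} gives $\|X(t)\|\le M/\lambda_1+\|Z(t)\|$. The moments of the right-hand side are bounded in $t$, so $\pi$ has finite moments of all orders. \qed

\subsection{Proof of Proposition \ref{doeblin}}
The result is classical, and we recall the argument of \cite{GL78}. We have $\bar K1=1-p$ and $\pi\bar K\le\pi$. The Cauchy--Schwarz inequality thus gives $\|\bar Ku\|_{L^2(\pi)}\le\sqrt{1-p}\,\|u\|_{L^2(\pi)}$. If $\pi(u)=0$, then $Ku$ has mean zero and differs from $\bar Ku$ by a constant, so $Ku$ satisfies the same bound.

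Hence the stationary chain is ergodic, and $\phi:=\sum_{n\ge0}K^n\bar h$ converges in $L^2(\pi)$. We have
\[
\sum_{k=0}^{m-1}\bar h(Y_k)=\sum_{k=0}^{m-1}\big(\phi(Y_{k+1})-K\phi(Y_k)\big)+\phi(Y_0)-\phi(Y_m).
\]
Normalized sums of stationary, ergodic, square integrable martingale differences are asymptotically normal \cite{Bil61}. This gives the CLT for the stationary chain, with variance
\[
\pi(\bar h^2)+2\sum_{n\ge1}\pi(\bar hK^n\bar h)\le\frac{1+\sqrt{1-p}}{1-\sqrt{1-p}}\,\pi(\bar h^2)\le\frac4p\,\pi(\bar h^2).
\]
A chain with any other initial law can be coupled to the stationary one so that they agree from the first draw from $\Gamma$ onward. The CLT is therefore the same. \qed

\subsection{Proof of Proposition \ref{grid}}
Put $T=m\tau$. Removing the first $\lceil T^{1/4}/\tau\rceil$ terms changes the normalized sum by $O(T^{-1/4})$. By \eqref{mix}, the joint law of the remaining terms differs from the stationary one by $o(1)$ in total variation. We may thus assume that $X$ is stationary.

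Let $\Upsilon(t):=\pi(\bar hP_{|t|}\bar h)$. By \eqref{mix}, $|\Upsilon(t)|\le Ce^{-c|t|}$. By \eqref{mild}, $X$ is continuous in probability. Approximating $h$ in $L^2(\pi)$ by bounded continuous functions shows that $h(X(t))$ is continuous in mean square. So $\Upsilon$ is uniformly continuous, with some modulus $\omega$.

The function $\phi:=\int_0^\infty P_t\bar h\,\dd t$ satisfies $|\phi(x)|\le C(1+\|x\|)$. The process
\[
\phi(X(t))-\phi(X(0))+\int_0^t\bar h(X(u))\dd u
\]
is a square integrable martingale with stationary ergodic increments. By \cite{Bil61}, $T^{-1/2}\int_0^T\bar h(X(t))\dd t$ is asymptotically centered normal. The limiting variance is
\[
\lim_{T\to\infty}\frac1T\int_0^T\int_0^T\Upsilon(t-u)\dd u\dd t=\sigma^2.
\]

It remains to compare the sum with the integral. Put
\[
D_k:=\int_{k\tau}^{(k+1)\tau}\big(h(X(t))-h(X(k\tau))\big)\dd t .
\]
Then $\E D_jD_k$ is the integral, over a square of area $\tau^2$, of a sum of two differences of values of $\Upsilon$. All four values are taken within $\tau$ of $(j-k)\tau$. Hence, for $\tau\le1$,
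\[
|\E D_jD_k|\le C\tau^2\min\{\omega(\tau),e^{-c\tau|j-k|}\}\le C\tau^2\omega(\tau)^{1/2}e^{-c\tau|j-k|/2}.
\]
Summation gives $T^{-1}\E(\sum_{k<m}D_k)^2\le C\omega(\tau)^{1/2}\to0$, which completes the proof. \qed

\subsection{Proof of Proposition \ref{trunc}}
Let $X$ be stationary. Suppose first that $\kappa<0$. By \eqref{mild} at $t=1$,
\[
\E\|X(1)-P^NX(1)\|^2\le C\Big(e^{-2\lambda_{N+1}}+\lambda_{N+1}^{-2}+\sum_{k>N}\lambda_k^{\kappa-1}\Big)\le CN^{2\kappa-1}.
\]
The claim follows because $h$ is Lipschitz.

Now let $0\le\kappa<\frac14$. Put $\Delta(x):=h(x)-h(P^Nx)$ and $Z^x:=S(1)x+Z(1)$. The vector $\xi:=Z^x-P^NZ^x$ is Gaussian and independent of $P^NZ^x$. Its mean has norm at most $e^{-\lambda_{N+1}}\|x\|$. Its covariance has operator norm at most $CN^{2\kappa-2}$ and trace at most $CN^{2\kappa-1}$. Taylor's formula gives
\[
|\Delta(Z^x)|\le|\langle Dh(P^NZ^x),\xi\rangle|+C\|\xi\|^2 .
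\]
Conditioning on $P^NZ^x$ in the first term, we get
\[
(\E|\Delta(Z^x)|^4)^{1/4}\le C(1+\|x\|^2)(N^{\kappa-1}+N^{2\kappa-1})\le C(1+\|x\|^2)N^{2\kappa-1}.
\]
The operator $Q^{-1}$ is bounded. By Girsanov's theorem, $P_1(x,\cdot)$ has a density with respect to the law of $Z^x$ whose second moment is at most $\exp(M^2\|Q^{-1}\|)$. The Cauchy--Schwarz inequality gives $P_1\Delta^2(x)\le C(1+\|x\|^4)N^{4\kappa-2}$. Integrating with respect to $\pi=\pi P_1$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{sharp}}
It suffices to prove \eqref{lower} for finite $N$. We divide the $k$th coefficient of the output by $Q_{\infty,k}^{1/2}$. For the drift $v$ the invariant measure is $\cN((-A)^{-1}v,Q_\infty)$. So the rescaled output has the law $\gamma_v:=\cN(m_v,\mathrm{Id})$ on $\R^N$, where
\[
m_{v,k}=c_k\langle v,e_k\rangle,\qquad c_k:=\sqrt2\,\lambda_k^{-(1+\kappa)/2}.
\]
Let $Y$ be the rescaled output for $f=0$. Define a measure by $\mathfrak m(B):=\E[2^{-n}\mathbf 1_{\{Y\in B\}}]$, with total mass $\mathfrak m_*=\E2^{-n}>0$. Let $\mathcal V$ be the countable set of step functions with rational values and breakpoints such that $|v|\le M/2$.

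\textit{Step 1: We have $\mathfrak m\le\gamma_v$ for all $v\in\mathcal V$.} Divide $(0,1)$ into $J$ equal intervals. Let $v_J$ be equal to $0$ or to $2v$ on each interval, according to independent fair coins that are independent of the seed. Fix the seed. With probability at least $2^{-n}$, the coins select $0$ on every interval visited by the run for $f=0$. In that case the run for $v_J$ receives the same values and returns the same output. Since $v_J$ is a step function bounded by $M$, this gives $\E\gamma_{v_J}\ge\mathfrak m$.

By independence of the coins, $\E\langle v_J-v,e_k\rangle^2\le CM^2/J$. Hence $\E\gamma_{v_J}\to\gamma_v$ weakly as $J\to\infty$, and the inequality passes to the limit.

\textit{Step 2: The common lower bound is small.} By Step 1, the density of $\mathfrak m$ with respect to $\gamma_0$ is, almost everywhere, at most $\exp(m_v\cdot\xi-\frac12|m_v|^2)$ for all $v\in\mathcal V$. We use this in two ways.

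First, the density is also at most $1$, so it is at most the square root of this bound. Integration gives $\mathfrak m_*\le e^{-|m_v|^2/8}$. With $L_*:=\sup_{v\in\mathcal V}|m_v|$, we obtain $e^{L_*^2/2}\le\mathfrak m_*^{-4}$.

Second, since $\mathcal V$ is symmetric, the density is at most $e^{-\Psi(\xi)}$, where
\[
\Psi(\xi):=\sup_{v\in\mathcal V}m_v\cdot\xi=\frac M2\int_0^1\Big|\sum_{k\le N}c_k\xi_ke_k(y)\Big|\dd y .
\]
The function $\Psi$ is $L_*$-Lipschitz. The Gaussian concentration inequality \cite{Led01} states that then $\gamma_0(e^{-\Psi})\le e^{-\gamma_0(\Psi)+L_*^2/2}$. Combining the two bounds yields
\[
\mathfrak m_*^5\le e^{-\gamma_0(\Psi)}.
\]

Put $D:=\sum_{k\le N}\lambda_k^{-1-\kappa}$ and $\mathsf v(y):=\sum_{k\le N}c_k^2e_k(y)^2$. Then $\int_0^1\mathsf v=2D$ and $\mathsf v\le4D$, so $\int_0^1\mathsf v^{1/2}\ge D^{1/2}$. The first absolute moment of $\cN(0,1)$ exceeds $\frac34$. Hence $\gamma_0(\Psi)\ge\frac38MD^{1/2}$, and \eqref{lower} follows.

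If $\kappa\le-\frac12$ and $N=\infty$, the right-hand side of \eqref{lower} is zero. This is impossible for a sampler that stops almost surely. If $\kappa>-\frac12$, one cycle of the chain is a sampler of the required kind, by Theorem \ref{main} (i). \qed

\subsection{Proof of Theorem \ref{poly}}
\textit{Step 1: A priori bounds.} Write $Z(t)=\tilde Z(t)-S(t)\tilde Z(0)$, where $\tilde Z$ is the stationary solution of the linear equation. For $\kappa<\frac12$ this Gaussian field is continuous in time and space. Fernique's theorem \cite{DZ14} gives
\begin{align}\label{fern}
\PP\Big(\sup_{t\le T}\|Z(t)\|_\infty>\varsigma\Big)\le C(1+T)e^{-c\varsigma^2},\qquad \varsigma,T>0 .
\end{align}
Let $X(0)=x$ be continuous and vanish at the boundary. The difference $D=X-Z$ solves $\partial_tD=\partial_y^2D+f(D+Z)$. By Kato's inequality and \eqref{diss},
\[
\partial_t|D|\le\partial_y^2|D|+L|D|+C(1+|Z|^\ell).
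\]
The heat semigroup has norm at most $Ce^{-\lambda_1t}$ on $L^\infty$. The comparison principle thus gives, with $c=\lambda_1-L$,
\begin{align}\label{apriori}
\|D(t)\|_\infty\le Ce^{-ct}\|x\|_\infty+C\int_0^te^{-c(t-u)}(1+\|Z(u)\|_\infty^\ell)\dd u .
\end{align}
So the solution is global, and
\begin{align}\label{lyap}
\E\|X(t)\|_\infty\le Ce^{-ct}\|x\|_\infty+C .
\end{align}
Let $X^R$ be the solution with drift $f_R$, which is Lipschitz and bounded by $M_R:=C(1+R^\ell)$. It agrees with $X$ until $\|X(t)\|_\infty$ reaches $R$.

\textit{Step 2: Mixing.} Let $\mathcal P_t$ be the transition kernel of $X$. We use Harris' theorem in the following form \cite[Theorem 1.5]{HMS11}. Suppose that \eqref{lyap} holds and that, for every $R_0>0$,
\begin{align}\label{small}
\sup_{\|x\|_\infty,\|x'\|_\infty\le R_0}\|\mathcal P_1(x,\cdot)-\mathcal P_1(x',\cdot)\|_{\TV}<1 .
\end{align}
Then there is a unique invariant measure $\pi$, and $\|\mathcal P_t(x,\cdot)-\pi\|_{\TV}\le C(1+\|x\|_\infty)e^{-ct}$.

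To prove \eqref{small}, let $B$ be a Borel set with $\PP(Z(1)\in B)\ge\frac12$, and put $Z^x(t):=S(t)x+Z(t)$. The Cameron--Martin norm of $S(1)x$ is at most $\vartheta_0(1)\|x\|$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
\[
\PP(Z^x(1)\in B)\ge\tfrac14e^{-\vartheta_0(1)^2\|x\|^2}\ge2c_1,
\]
where $c_1>0$ depends only on $R_0$. By \eqref{fern}, there is $R$, also depending only on $R_0$, such that $\PP(\sup_{t\le1}\|Z^x(t)\|_\infty\ge R)\le c_1$.

Consider the set of paths on $[0,1]$ that stay in the open ball of radius $R$ and end in $B$. It has probability at least $c_1$ for $Z^x$. By Girsanov's theorem and the Cauchy--Schwarz inequality, it has probability at least $c_2:=c_1^2\exp(-M_R^2\|Q^{-1}\|)$ for $X^R$, and hence for $X$. Thus $\mathcal P_1(x,B)\ge c_2$. For an arbitrary Borel set, this bound applies to the set or to its complement. The supremum in \eqref{small} is therefore at most $1-c_2$.

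\textit{Step 3: Error and work.} Let $x=0$, and choose $T=C\log(1/\delta)$ such that $\|\mathcal P_T(0,\cdot)-\pi\|_{\TV}\le\delta/2$. By \eqref{fern} and \eqref{apriori}, there is $R\le C\log^{\ell/2}(1/\delta)$ such that $\PP(X(T)\ne X^R(T))\le\delta/2$. By Proposition \ref{exact}, the scheme with drift $f_R$ returns exactly the law of $X^R(T)$. This proves the error bound.

For this scheme, $\Lambda\le CM_R^2$, and $g(t)\ge\exp(-C\Lambda t^\gamma)$ by \eqref{explicit}. So each step size exceeds $t_\circ:=(C\Lambda)^{-1/\gamma}$ with probability at least $e^{-1}$. The number $n(T)$ is smaller than the index of the $(\lfloor T/t_\circ\rfloor+1)$th step size that exceeds $t_\circ$. This index is a sum of independent geometric variables, and hence
\[
\E(n(T)+1)^3\le C(1+T/t_\circ)^3\le C\log^C(1/\delta).
\]
Proposition \ref{cost} now gives the bound on the work. \qed

\section{Appendix}
\subsection{Proof of Proposition \ref{cost}}
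Let $s_1,\dots,s_n$ be the step sizes in the order of use, and put $t_0=0$ and $t_j=s_1+\dots+s_j$. First draw the sites $r_1,\dots,r_n$, and condition on them. Let $\zeta_i,U_i,V_i$ be the variables of the $i$th step, and let $\zeta_0=Y_0$. Put $\alpha_i:=(\sqrt{2\chi}\,\vartheta(s_i))^{-1}$. By \eqref{step},
\begin{align}\label{bumps}
Y_j=Z_j+\sum_{i=1}^j\alpha_i(V_i-U_i)G_{t_j-t_{i-1}}(r_i,\cdot),\qquad Z_j:=\sum_{i=0}^jS(t_j-t_i)\zeta_i .
\end{align}
Thus $Y_j$ is a Gaussian field plus finitely many heat kernels. At each fixed point, the Fourier series of $Z_j$ has independent centered terms with summable variances. It therefore converges almost surely, and \eqref{bumps} holds pointwise.

The $j$th step needs $Y_{j-1}$ only at the $d$ points of $\cO$ with the same space coordinate as $r_j$. Let $\Xi$ be the vector formed by all $U_j$, by the values of each $Z_{j-1}$ at these $d$ points, and by the values of each $Z_j$ at the prescribed points. It is a centered Gaussian vector of dimension $O(n+1)$. Its covariances are $\E U_iU_j=\mathbf 1_{\{i=j\}}$ and
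\begin{align*}
\E\,Z_j(r)Z_l(r')&=\sum_{i\le\min\{j,l\}}\mathcal C_{s_i,\,t_j+t_l-2t_i}(r,r'),\\
\E\,U_iZ_j(r)&=\mathbf 1_{\{i\le j\}}\alpha_iG_{t_j-t_{i-1}}(r_i,r).
\end{align*}
This matrix is computed in $O((n+1)^3)$ operations.

Draw the independent coefficients $\langle\zeta_i,e_k\rangle$ for $0\le i\le n$ and $k\le N$. The conditional mean of $\Xi$ given these coefficients is obtained by keeping the terms $k\le N$ in the Fourier series of $Z_j$ and in the sum in \eqref{U}. The conditional covariance is the matrix above, minus one matrix for each $k\le N$. Each of these $N$ matrices is computed in $O((n+1)^2)$ operations, because $\langle Z_j,e_k\rangle$, $0\le j\le n$, is a scalar autoregressive sequence. A Cholesky factorization then gives a draw of $\Xi$ from its conditional law, in $O((n+1)^3)$ operations.

Next, for $j=1,\dots,n$ in turn, compute the required values of $Y_{j-1}$ from \eqref{bumps}, evaluate $f$, and draw $V_j$ from \eqref{rho} with fresh randomness. This takes $O(n^2)$ operations in total. Finally, \eqref{bumps} gives the prescribed point values in $O((n+1)^2)$ operations, and \eqref{step} gives the first $N$ coefficients of all $Y_j$ in $O((n+1)N)$ operations. Adding up proves the proposition. \qed

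\end{document}
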